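\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rR}{\mathrel{R}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\f}{\varphi}
\newcommand{\df}[1]{\textit{#1}}

\title{Attainable Allocations beyond TTC Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preferences are single-peaked, Top Trading Cycles (TTC) is one of many rules that are individually rational, Pareto efficient, and strategyproof. We ask which allocations such rules can select. Call an allocation \df{reachable} if it results from a sequence of trades in which agents move toward their favorite remaining object and never pass it. For preferences single-peaked on any tree, we show that an allocation is selected by some individually rational, Pareto efficient, group strategyproof, and boundedly invariant rule if and only if it is reachable. Every reachable allocation is selected by a \df{checkpoint rule}, a new family that contains TTC and the crawler. That no other allocation can be selected follows from a parity argument. Using only individual rationality, Pareto efficiency, and strategyproofness, we also characterize the profiles at which every rule must agree with TTC.
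\end{abstract}

\section{Introduction}

We consider the housing market of \citet{shapley1974}. Every agent owns one indivisible object and ranks all objects strictly, and a rule reassigns the objects on the basis of the reported rankings.

On the unrestricted domain, the theory of this problem reduces to one rule. Gale's Top Trading Cycles (TTC) selects the unique core allocation \citep{roth1977}, is strategyproof \citep{roth1982}, and is in fact group strategyproof \citep{bird1984}. \citet{ma1994} proved that no other rule is individually rational, Pareto efficient, and strategyproof, and \citet{ekici2024} showed that pair efficiency suffices for this conclusion. \citet{goel2025} identified exactly the domains on which uniqueness survives, namely those satisfying their top-two condition. On every other domain they construct one alternative rule, and they pose the problem of understanding the rules on such domains in general. Their motivation is that TTC can block longer and more attractive trading cycles, which a designer may wish to execute.

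Knowing that an alternative rule exists does not tell the designer which of these cycles are available. Consider Table~\ref{tab:intro}, where preferences are single-peaked on the line $o_1,o_2,o_3,o_4$. TTC lets agents $1$ and $3$ swap. There are also two three-way exchanges, $(o_2,o_3,o_1,o_4)$ and $(o_4,o_2,o_1,o_3)$, and both are individually rational and Pareto efficient. The first is selected by the crawler of \citet{bade2019}, which is group strategyproof. The second, as we will see, is selected by no individually rational, Pareto efficient, and group strategyproof rule. In the first exchange, agent $1$ stops short of $o_3$. In the second, agent $1$ jumps over $o_3$, and it is this jump that enables another agent to take $o_3$.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
$P_1$ & $P_2$ & $P_3$ & $P_4$\\\hline
$o_3$ & $o_3$ & $o_1$ & $o_3$\\
$o_4$ & $o_2$ & $o_2$ & $o_4$\\
$o_2$ & $o_1$ & $o_3$ & $o_2$\\
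$o_1$ & $o_4$ & $o_4$ & $o_1$
\end{tabular}
\caption{A single-peaked profile with two longer trading cycles, only one of which is reachable.}
\label{tab:intro}
\end{table}

Our question is therefore: at a given profile, which allocations can be selected by a rule with good incentive properties? The single-peaked domain is the leading case in which the top-two condition fails, and work on it has mostly proceeded by constructing rules. Besides the crawler \citep{bade2019,tamura2022}, there are the $r$-neighborhood mechanisms of \citet{huang2024}, which range from the crawler to TTC, and the designator of \citet{liu2025}. In the model without endowments, \citet{mandal2021} characterize the hierarchical exchange rules of \citet{papai2000} on this domain using additional axioms. To our knowledge, no earlier result describes the set of attainable allocations. We describe it for preferences single-peaked on an arbitrary tree \citep{demange1982}. We allow nodes that carry no object, so that both the usual single-peaked domain and the unrestricted domain are special cases.

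The answer is given by a decentralized process. Agents may trade repeatedly, provided that each trade moves every participant toward their favorite remaining object without passing it. An agent who holds their favorite remaining object may leave with it. The outcomes of this process are the \df{reachable} allocations.

We first show that reachability is sufficient. Give each agent a set of \df{checkpoints}, objects at which the agent must stop on the way to their favorite, and run TTC with agents pointing to their next stop. For every choice of checkpoints, the resulting rule is individually rational, Pareto efficient, and group strategyproof. It is also \df{boundedly invariant}: how an agent ranks the objects below $o$ does not affect who receives $o$. Every reachable allocation is selected by one of these rules.

Our main result is that reachability is necessary: every rule with these four properties selects a reachable allocation at every profile. The usual method, which identifies a first cycle that every rule must execute, is unavailable because there need not be such a cycle. We instead start from the selected allocation and undo trades until we arrive at the endowment. The trade to be undone is found by counting, modulo two, the profiles in a suitable family at which each allocation is selected.

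Together, the two results identify the attainable set exactly. In particular, every Pareto efficient allocation that places each agent between their endowment and their peak is attainable, however long its cycles. We also obtain a profile-by-profile counterpart of the theorem of \citet{goel2025}, under their own axioms. All individually rational, Pareto efficient, and strategyproof rules agree with TTC at a profile if and only if only one allocation is reachable there, and this can be tested in polynomial time.

Our main result does use more than these three axioms. Something more is needed, since the rule of \citet{goel2025} selects the unreachable exchange in Table~\ref{tab:intro}. Bounded invariance enters through a single lemma, and it can be dropped when at most one agent receives an object off the path from their endowment to their peak. Whether it can always be dropped is left open.

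\section{Model}

\subsection*{Preliminaries}
The agents are $N=\{1,\dots,n\}$ and the objects are $O=\{o_1,\dots,o_n\}$, where agent $i$ owns $o_i$. For $S\subset N$, let $O_S=\{o_i:i\in S\}$. The objects are located at distinct nodes of a finite tree, whose other nodes are vacant. For $a,b\in O$, let $[a,b]$ be the set of objects on the path from $a$ to $b$, endpoints included.

A preference $P_i$ is a strict linear order on $O$, with weak part $R_i$. It is \df{single-peaked} if $b\rR_i a$ whenever $b\in[a,p]$, where the \df{peak} $p$ is its first-ranked object. Let $\D$ be the set of all single-peaked preferences. If the tree is a line, $\D$ is the usual single-peaked domain. If it is a star with a vacant center, $\D$ is unrestricted. Whenever some object lies between two others, $\D$ fails the top-two condition on that triple.

An \df{allocation} is a bijection $x:N\to O$, and $\X$ is the set of allocations. A \df{rule} is a function $\f:\D^N\to\X$.

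\subsection*{Axioms}
An allocation $x$ is \df{individually rational} at $P$ if $x_i\rR_io_i$ for all $i$. It is \df{Pareto efficient} at $P$ if no $y\neq x$ has $y_i\rR_ix_i$ for all $i$. A rule has either property if all of its selections do.

A rule $\f$ is \df{strategyproof} if $\f_i(P)\rR_i\f_i(P_i',P_{-i})$ for all $P$, $i$, and $P_i'$. It is \df{group strategyproof} if there are no $P$, $S$, and $P_S'$ such that every $i\in S$ weakly prefers $\f_i(P_S',P_{-S})$ to $\f_i(P)$, and some $i\in S$ strictly prefers it.

A rule $\f$ is \df{boundedly invariant} if, whenever $P_i$ and $P_i'$ coincide from the top down to and including $o$, the same agent receives $o$ at $P$ and at $(P_i',P_{-i})$. This axiom is due to \citet{bogomolnaia2012}; see also \citet{basteck2025}. It excludes the brokers of \citet{pycia2017}, whose second choices can determine who receives their first choice.

\subsection*{Top Trading Cycles}
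In the TTC algorithm, each remaining agent points to their favorite remaining object, and each object points to its owner. The agents in a cycle leave with the objects they point to, and the step is repeated until nobody remains. We write $TTC(P)$ for the outcome.

\subsection*{Notation}
A set $C\subset O$ is \df{convex} if $[a,b]\subset C$ for all $a,b\in C$. Distinct objects $a,b$ are \df{adjacent} if $[a,b]=\{a,b\}$. The \df{boundary} $\partial C$ consists of the objects outside $C$ that are adjacent to some object in $C$. A \df{top set} of a preference is a set of objects ranked above all other objects. We use the following facts freely. They follow from the inclusion $[a,c]\subset[a,b]\cup[b,c]$, which holds for all $a,b,c\in O$.

\begin{fact}\label{fact:convex}
\begin{enumerate}
\item[(i)] A set is convex if and only if it is connected under adjacency. In particular, if $C$ is convex and $B\subset\partial C$, then $C\cup B$ is convex. A convex set that meets both $C$ and its complement meets $\partial C$.
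\item[(ii)] A preference is single-peaked if and only if all its top sets are convex. Every increasing chain of convex sets is a chain of top sets of some preference in $\D$.
\end{enumerate}
\end{fact}

Given $P$ and $x$, the \df{envy set} of agent $i$ is $U_i=\{o:o\rP_ix_i\}$. Both $U_i$ and $U_i\cup\{x_i\}$ are convex. The \df{envy graph} has vertex set $O$ and an edge from $x_i$ to every object in $U_i$. The allocation is Pareto efficient if and only if this graph is acyclic.

Agent $i$ \df{overshoots} at $x$ if $x_i\notin[o_i,u]$ for some $u\in U_i$. Since $U_i$ is convex and excludes $x_i$, this then holds for every $u\in U_i$. Thus $i$ overshoots exactly when $x_i$ is not on the path from $o_i$ to the peak of $P_i$.

\section{Results}

\subsection{Reachable allocations}

Consider a market in which each remaining agent holds one remaining object. An agent's \df{favorite} is their best remaining object.

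\begin{definition}
In a \df{trade}, two or more agents pass their objects around a cycle, and each of them receives an object on the path from the object they hold to their favorite. In an \df{exit}, an agent who holds their favorite leaves with it.
\end{definition}

\begin{definition}
A \df{run} at $P$ is a sequence of trades and exits that starts from the endowments and ends when all agents have left. An allocation is \df{reachable} at $P$ if it is the outcome of some run.
\end{definition}

A trade makes each participant strictly better off, so every sequence of trades and exits is finite. A top trading cycle always provides a trade or an exit, so every such sequence extends to a run, and $TTC(P)$ is reachable. On the unrestricted domain, every trade is a top trading cycle and nothing else is reachable.

In Table~\ref{tab:intro}, the allocation $(o_2,o_3,o_1,o_4)$ is reachable by one trade followed by exits. The allocation $(o_4,o_2,o_1,o_3)$ is not reachable. While $o_3$ remains, agents $1$ and $2$ cannot move beyond it, and agent $3$ never moves to $o_4$. So nobody can take $o_4$ from agent $4$ until $o_3$ has left the market.

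\begin{remark}
On a line, bilateral trades suffice. Given any trade, list the participants who have not yet reached their targets in the order of their holdings. The first must move right and the last must move left, so some right-mover is immediately followed by a left-mover. All their targets are held by agents on the list, so these two can swap without passing their targets. Repeating this completes the trade. Mutually beneficial swaps on a line, without our restriction on passing, are studied by \citet{beynier2021}.
\end{remark}

\subsection{Reachability is sufficient}

Fix a set of \df{checkpoints} $K_i\subset O$ for each agent $i$. Starting from the endowments, repeat the following step until nobody remains.
\begin{enumerate}
\item[(i)] An agent $i$ who holds their favorite points to it. Otherwise, $i$ follows the path from their holding to their favorite, and points to the first subsequent object that is either the favorite or a remaining element of $K_i$. Each object points to its holder.
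\item[(ii)] Choose a cycle. If it contains one agent, that agent exits. Otherwise, its agents receive the objects they point to and stay in the market.
\end{enumerate}
The outcome defines the \df{checkpoint rule} $\f^K$.

\begin{thm}\label{thm:sufficient}
The outcome $\f^K(P)$ does not depend on the order in which cycles are chosen, and $\f^K$ is individually rational, Pareto efficient, group strategyproof, and boundedly invariant. An allocation is reachable at $P$ if and only if it equals $\f^K(P)$ for some $K$.
\end{thm}

The key observation is that an agent who points to $b$ would still point to $b$ if their favorite were any other object at least as good as $b$. Hence cycles persist until they are executed, and an agent's order over the objects they fail to obtain is irrelevant.

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Suppose agent $i$ holds $a$, has favorite $p$, and points to $b\neq a$. Let $c$ be a remaining object with $c\rR_ib$. We have $b\in[a,p]\subset[a,c]\cup[c,p]$. If $b\in[c,p]$, then $b\rR_ic$ by convexity of top sets, and so $b=c$. In either case $b\in[a,c]$. Moreover, either $b=p=c$ or $b$ is a checkpoint, and no remaining checkpoint lies strictly between $a$ and $b$. Therefore
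\begin{equation}\label{eq:point}
\text{$i$ would also point to $b$ if their favorite were $c$.}
\end{equation}
This stays true if objects other than $a$, $b$, and $c$ are removed.

\noindent\textbf{The rule is well defined.}
Each step is a trade or an exit, so the algorithm terminates. Distinct cycles are disjoint, and executing one leaves the other in place: a trade changes nobody's favorite, and after an exit we apply \eqref{eq:point}. Two sequences of steps that begin with different cycles can thus be brought to a common state in one further step each. By induction on the maximal number of remaining steps, all sequences have the same outcome.

\noindent\textbf{The rule satisfies the axioms.}
Individual rationality holds because trades benefit their participants. An agent envies only objects that left before them, so the envy graph is acyclic and the outcome is Pareto efficient. If $P_i$ and $P_i'$ coincide down to $o$, then $i$ has the same favorite under both as long as $o$ remains. The same steps can then be taken until $o$ leaves, which proves bounded invariance.

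Next, let $x=\f^K(P)$, and let $P'$ be a profile at which each agent's envy set at $x$ is contained in their envy set under $P$. We claim that $\f^K(P')=x$. Consider a step of the algorithm at $P$ in which $i$ receives or exits with $b$, and let $c$ be the favorite of $i$ under $P_i'$ at that step. Since $x_i$ remains, $c\rR_i'x_i$, and hence $c\rR_ix_i\rR_ib$. If the step is an exit, this gives $c=b$. If it is a trade, $i$ points to $b$ under $P_i'$ by \eqref{eq:point}. So every step is also available at $P'$, proving the claim.

Now suppose $x'=\f^K(P_S',P_{-S})$ satisfies $x_i'\rR_ix_i$ for all $i\in S$. For each $i\in S$, choose $P_i''\in\D$ with peak $x_i'$. If $x_i'\neq x_i$, choose it to have the same envy set at $x_i$ as $P_i$, which is possible by Fact~\ref{fact:convex}(ii). Applying the claim twice gives $x=\f^K(P_S'',P_{-S})=x'$. Thus $\f^K$ is group strategyproof.

\noindent\textbf{The outcomes are the reachable allocations.}
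The algorithm produces a run, so $\f^K(P)$ is reachable. Conversely, fix a run at $P$ and let $K_i$ be the set of objects that $i$ holds at some point during it. Suppose $i$ moves from $a$ to $b$ in this run. Any $c$ strictly between $a$ and $b$ satisfies $b\rP_ic\rP_ia$, by convexity of top sets. Since the successive holdings of $i$ are strictly improving, $c\notin K_i$. Thus $i$ points to $b$ at that moment, and the run is an execution of the algorithm for $K$.
\end{proof}

The closest earlier construction is that of \citet{huang2024}, in which agents on a line point to their best object within a common distance $r$. Checkpoints differ in that they are agent-specific and arbitrary, which is what allows them to generate every reachable allocation.

\begin{example}[TTC and the crawler]
If every $K_i$ is empty, then $\f^K$ is TTC. If the tree is a line and every $K_i=O$, then $\f^K$ is the crawler. Indeed, take the leftmost agent whose favorite is not to their right. This agent swaps with one left neighbor after another until reaching their favorite, and then exits, which is one step of the crawler.
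\end{example}

\begin{example}[Intermediate rules]
On the line $o_1,o_2,o_3,o_4$, let agent $1$ have peak $o_4$, and let the others have peak $o_1$ and no checkpoints. The choices $K_1=\emptyset$, $\{o_2\}$, $\{o_3\}$, and $\{o_2,o_3\}$ yield, respectively,
$$(o_4,o_2,o_3,o_1),\quad(o_4,o_1,o_3,o_2),\quad(o_4,o_2,o_1,o_3),\quad(o_4,o_1,o_2,o_3).$$
These are all the individually rational and Pareto efficient allocations at this profile.
\end{example}

\subsection{Reachability is necessary}

We now show that no rule with the properties in Theorem~\ref{thm:sufficient} can do anything else.

\begin{thm}\label{thm:necessary}
Let $\f:\D^N\to\X$ be individually rational, Pareto efficient, group strategyproof, and boundedly invariant. Then $\f(P)$ is reachable at $P$ for every $P\in\D^N$.
\end{thm}

If nobody overshoots at $\f(P)$, all agents can move directly to their assignments. The difficulty is that an overshooting agent may complete their move only after every object they envy has left the market. We must schedule the trades so that this happens for all overshooting agents.

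We construct the schedule backward. Each overshooting agent is allowed to rank a fallback object above their assignment, and we examine the allocations that $\f$ selects as these rankings vary. A count modulo two shows that, in one of these allocations, some agents have moved back toward their endowments while each overshooting agent's envy set is still held by the same group (Lemma~\ref{lem:back}). Repeating this step yields the schedule (Lemma~\ref{lem:plan}). The count relies on two facts about the envy that $\f$ tolerates (Lemmas~\ref{lem:transitive} and~\ref{lem:nested}).

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
We begin with a standard consequence of group strategyproofness; see \citet{papai2000} and \citet{takamiya2001}. First, $\f$ is \df{non-bossy}: a change of report that leaves an agent's own object unchanged leaves the allocation unchanged. Otherwise, in one of the two directions the change would benefit a second agent, and the pair would manipulate. Second, if an agent changes their report so that their envy set weakly shrinks, strategyproofness implies that they keep their object. Changing one report at a time, we obtain \df{monotonicity}: if $\f(P)=y$ and all envy sets at $y$ weakly shrink from $P$ to $P'$, then $\f(P')=y$.

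An \df{envy profile} for an allocation $y$ is a list $U=(U_i)_{i\in N}$ such that $y_i\notin U_i$ and both $U_i$ and $U_i\cup\{y_i\}$ are convex. Say that $(y,U)$ is \df{supported} if $\f$ selects $y$ at some profile whose envy sets at $y$ are $U$. By monotonicity, $\f$ then selects $y$ at every such profile, and $(y,V)$ is supported for every envy profile $V$ with $V_i\subset U_i$ for all $i$. A supported pair has an acyclic envy graph and satisfies $o_i\notin U_i$ for all $i$.

\begin{lem}\label{lem:transitive}
If $(y,U)$ is supported and $y_k\in U_i$, then the pair remains supported when $U_i$ is replaced by $U_i\cup U_k$.
\end{lem}

\begin{proof}
The replacement is an envy profile: $U_k\cup\{y_k\}$ is a convex set meeting $U_i$, and $y_i\notin U_k$ by acyclicity. It therefore suffices to show that, when $U$ is maximal among supported envy profiles for $y$, the condition $y_k\in U_i$ implies $U_k\subset U_i$.

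Call $k$ \df{bad} if this implication fails for some $i$, and suppose a bad agent exists. By acyclicity, we can choose a bad $k$ such that the set
$$A=\{j\neq k:\text{the envy graph has a path from $y_j$ to $y_k$}\}$$
contains no bad agent. Induction along such a path shows that $y_k\in U_j$ for every $j\in A$. The set $C=(U_k\cup\{y_k\})\cap\bigcap_{j\in A}U_j$ is convex and contains $y_k$. Since $k$ is bad, it is a proper subset of $U_k\cup\{y_k\}$, so there is $v\in U_k\cap\partial C$. Let
$$B=\{j\in A:v\notin U_j\}.$$
Then $B\neq\emptyset$. For $j\in B$ we have $v\in\partial U_j$, and $v\neq y_j$ by acyclicity.

Let $W$ be the set of objects that $y$ assigns to agents outside $A\cup\{k\}$. These agents envy only objects in $W$. For such an agent $j$, the set $U_j\cup\{y_j\}$ therefore lies in a single connected component $W_j$ of $W$, with respect to adjacency. Using Fact~\ref{fact:convex}, choose preferences as follows.
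\begin{enumerate}
\item Each $j\in B$ has two preferences. One ranks $U_j$ on top, then $y_j$, then $v$. The other is obtained from it by exchanging $y_j$ and $v$.
\item Each $j\in(A\setminus B)\cup\{k\}$ has one preference, with peak $v$ and envy set $U_j$ at $y_j$.
\item Each other agent $j$ has one preference, with envy set $U_j$ at $y_j$ and with $W_j$ as a top set.
\end{enumerate}
For $S\subset B$, let $Q^S$ be the profile in which exactly the agents in $S$ use their second preference. Then $\f(Q^\emptyset)=y$.

Call $S$ \df{regular} if every $j\in B$ receives $y_j$ or $v$ at $Q^S$. If $S$ is not regular, take the lowest-indexed $j\in B$ who receives neither, and add $j$ to $S$ or remove $j$ from it. This does not change the envy set of $j$, so it does not change the allocation. The operation therefore matches the irregular sets in pairs. Since $2^{|B|}$ is even and $\emptyset$ is regular, some nonempty $S$ is regular. Let $z=\f(Q^S)$.

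Suppose every $j\in S$ receives $y_j$. Monotonicity then gives $z=\f(Q^\emptyset)=y$. But the agents in $S$ envy $v$ at $Q^S$, which contradicts the maximality of $U$. Hence $z_i=v$ for some $i\in S$.

Consider the envy graph of $z$ at $Q^S$, and let $Z$ consist of $y_k$ and all objects to which there is a path from $y_k$. Every agent in $B$ envies $y_k$. Every agent in $(A\setminus B)\cup\{k\}$ envies $v$, whose holder belongs to $B$. By acyclicity, no agent in $A\cup\{k\}$ holds an object of $Z$.

Let $Z'$ be the union of $\{y_k\}$ and the components of $W$ contained in $Z$. Take any $j$ with $z_j\in Z'$, so that $j\notin A\cup\{k\}$. If $z_j\in W_j$, then $W_j\subset Z'$ by the definition of $Z'$. If $z_j\notin W_j$, then $j$ envies all of $W_j$, and again $W_j\subset Z'$. In both cases $y_j\in Z'\setminus\{y_k\}$. So $y$ assigns $|Z'|$ agents to a set of $|Z'|-1$ objects, a contradiction.
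\end{proof}

The next lemma is the only place where bounded invariance is used.

\begin{lem}\label{lem:nested}
Let $(y,U)$ be supported. Suppose $i\neq j$, $\emptyset\neq U_j\subset U_i$, $y_j\notin U_i$, and $b\in U_i\cap\partial U_j$. Then the pair remains supported after adding $y_j$ to $U_i$, or it remains supported after adding $b$ to $U_j$.
\end{lem}

\begin{proof}
Take a profile $P$ with envy sets $U$ at $y$ in which $P_j$ ranks $b$ immediately after $y_j$. Let $P_j'$ be obtained from $P_j$ by exchanging these two objects. Since $y_j\in\partial U_j$, we have $y_j\in\partial U_i$. So there is $P_i'\in\D$ that ranks $U_i$ on top in the same order as $P_i$, then $y_j$, then $y_i$.

By strategyproofness, $i$ receives $y_i$ or $y_j$ at $(P_i',P_{-i})$. If $i$ receives $y_i$, non-bossiness gives the first conclusion. Suppose $i$ receives $y_j$. By bounded invariance, the objects in $U_i$ keep their recipients, so $j$ receives nothing in $U_j\cup\{y_j,b\}$. By monotonicity, $j$ does not receive $b$ at $(P_i',P_j',P_{-\{i,j\}})$ either. Since $b\in U_i$, bounded invariance implies that $j$ does not receive $b$ at $(P_j',P_{-j})$. By strategyproofness, $j$ receives $y_j$ there, and non-bossiness gives the second conclusion.
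\end{proof}

\begin{lem}\label{lem:back}
Let $A\subset N$ be nonempty. Let $(y,U)$ be supported, with $U$ maximal among supported envy profiles for $y$ in which the agents outside $A$ envy nothing. Suppose every agent in $A$ overshoots. Then there is an allocation $z\neq y$ such that:
\begin{enumerate}
\item[(a)] $z_j\in[o_j,y_j]$ for every $j\in N$;
\item[(b)] for every $i\in A$, the allocations $z$ and $y$ assign $U_i$ to the same set of agents;
\item[(c)] $(z,U')$ is supported, where $U_i'=U_i$ if $i\in A$ and $z_i=y_i$, and $U_i'=\emptyset$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\in A$, pick $u\in U_i$, and let $b_i$ be the last object outside $U_i$ on the path from $o_i$ to $u$. It exists because $o_i\notin U_i$, and it lies in $\partial U_i$. Since $i$ overshoots, $b_i\neq y_i$. Also, $b_i\in[o_i,y_i]\cup[y_i,u]$ and $[y_i,u]\subset U_i\cup\{y_i\}$, so $b_i\in[o_i,y_i]$.

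\noindent\textbf{A family of profiles.}
Each $j\notin A$ has one preference, which ranks $[o_j,y_j]$ on top, in order from $y_j$ to $o_j$. By individual rationality, $j$ always receives an object in $[o_j,y_j]$.

Each $i\in A$ has two preferences for every set $B_i\subset\partial U_i\setminus\{y_i,b_i\}$. One ranks $U_i$ on top, then $B_i$, then $y_i$, then $b_i$. The other is obtained from it by exchanging $y_i$ and $b_i$. Let $\Omega$ be the set of all profiles formed from these preferences. Its cardinality is even.

Call a profile in $\Omega$ \df{regular} if every $i\in A$ receives $y_i$ or $b_i$. At an irregular profile, exchange $y_i$ and $b_i$ in the report of the lowest-indexed $i\in A$ who receives neither. As before, this preserves the allocation and matches the irregular profiles in pairs. So the number of regular profiles is even.

Fix an allocation $z$ that is selected at some regular profile, and let $m(z)$ be the number of profiles in $\Omega$ at which it is selected. The profiles in $\Omega$ correspond bijectively to the lists $E=(E_i)_{i\in A}$ with $E_i\subset\partial U_i\setminus\{z_i\}$, where $E_i$ is the set of boundary objects that $i$ ranks above $z_i$. The corresponding envy sets at $z$ are
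$$V_j(E)=\begin{cases}U_j\cup E_j&\text{if } j\in A,\\ [z_j,y_j]\setminus\{z_j\}&\text{if } j\notin A.\end{cases}$$
Thus $m(z)$ is the number of lists $E$ for which $(z,V(E))$ is supported. By the maximality of $U$, we have $m(y)=1$. Since the numbers $m(z)$ have an even sum, there is $z\neq y$ with $m(z)$ odd. This $z$ satisfies (a), and it satisfies (c) by monotonicity.

\noindent\textbf{An odd count implies (b).}
Suppose (b) fails. Then there are $i\in A$ and $j\in N$ with $z_j\in U_i$ and $y_j\notin U_i$. Note that $j\neq i$, since $z_i\notin U_i$. Let $V_j^0$ denote $V_j(E)$ when all the sets in $E$ are empty.

We claim that $V_j^0\not\subset U_i$. If $j\notin A$, this holds because $y_j\in V_j^0$. If $j\in A$, then $V_j^0=U_j$ and $z_j=b_j\in U_i\cap\partial U_j$. In this case, $U_j\subset U_i$ would contradict maximality by Lemma~\ref{lem:nested}.

The convex set $V_j^0\cup\{z_j\}$ therefore meets both $U_i$ and its complement, so there is $c\in V_j^0\cap\partial U_i$. For every $E$, agent $i$ envies $z_j$ and agent $j$ envies $c$. Since $m(z)>0$, acyclicity gives $c\neq z_i$.

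Now take any $E$ with $c\notin E_i$, and let $E^+$ be obtained by adding $c$ to $E_i$. If $(z,V(E^+))$ is supported, so is $(z,V(E))$, by monotonicity. If $(z,V(E))$ is supported, so is $(z,V(E^+))$, by Lemma~\ref{lem:transitive} and monotonicity. The lists counted by $m(z)$ thus come in pairs, although $m(z)$ is odd. This proves (b).
\end{proof}

We next assemble these backward steps into a schedule. A \df{rotation} is a cyclic permutation $\sigma$ of a set of at least two objects. Applying it gives $\sigma(a)$ to the holder of each such object $a$. We identify a rotation with the set of objects it moves when speaking of inclusion or disjointness. Any allocation can be turned into any other by pairwise disjoint rotations.

A \df{plan} for $(y,U)$ is a sequence of rotations that turns the endowment into $y$ and satisfies two conditions.
\begin{enumerate}
\item[(P1)] Whenever an agent $j$ is moved from $a$ to $a'$, we have $a\in[o_j,a']$.
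\item[(P2)] If $i$ overshoots, then the rotation that gives $y_i$ to $i$ and all later rotations are disjoint from $U_i$.
\end{enumerate}
By (P1), each agent $j$ advances along $[o_j,y_j]$ and is never moved after reaching $y_j$.

\begin{lem}\label{lem:plan}
Every supported pair $(y,U)$ has a plan.
\end{lem}

\begin{proof}
We use induction on $\sum_j|[o_j,y_j]|$. Let $A$ be the set of overshooting agents. If $A=\emptyset$, the disjoint rotations that turn the endowment into $y$ form a plan.

Otherwise, replace $U_j$ by $\emptyset$ for $j\notin A$, and then enlarge the sets $U_i$, $i\in A$, until they are maximal in the sense of Lemma~\ref{lem:back}. The same agents overshoot, and a plan for the new pair is a plan for the original pair. By Lemma~\ref{lem:transitive} and maximality,
\begin{equation}\label{eq:nested}
i,k\in A\ \text{ and }\ y_i\in U_k\quad\Longrightarrow\quad U_i\subset U_k.
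\end{equation}

Take $z$ and $U'$ from Lemma~\ref{lem:back}. The overshooting agents at $(z,U')$ are $A'=\{i\in A:z_i=y_i\}$. By (a), the induction hypothesis provides a plan $\sigma_1,\dots,\sigma_m$ for $(z,U')$. Call the disjoint rotations that turn $z$ into $y$ \df{new}. By (b), each new rotation is contained in or disjoint from each $U_i$, $i\in A$.

For a new rotation $\tau$, let $A(\tau)=\{k\in A:\tau\subset U_k\}$. Let $t(\tau)$ be the least $t$ such that $\sigma_t$ gives $y_k$ to some $k\in A(\tau)\cap A'$, and let $t(\tau)=m+1$ if there is no such $t$. Insert $\tau$ immediately before $\sigma_{t(\tau)}$, or at the end if $t(\tau)=m+1$. Order the rotations inserted at the same place by decreasing $|A(\tau)|$.

By (P2) for $(z,U')$, the rotation $\tau$ is disjoint from every $\sigma_t$ with $t\geq t(\tau)$. So the new sequence can be obtained by first appending all new rotations at the end and then interchanging consecutive disjoint rotations. Such interchanges do not alter the sequence of objects held by any agent. Hence the new sequence ends at $y$ and, by (a), satisfies (P1).

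It remains to check (P2). If $i\in A'$, every new rotation meeting $U_i$ was inserted before the rotation giving $y_i$ to $i$, as required. If $i\in A\setminus A'$, then $i$ receives $y_i$ in a new rotation $\tau$, which is disjoint from $U_i$ because it contains $y_i$. By \eqref{eq:nested}, $U_i\subset U_k$ for all $k\in A(\tau)$. Any $\sigma_t$ that follows $\tau$ is disjoint from $U_k$ for the agent $k$ who determines $t(\tau)$, so it is disjoint from $U_i$. Finally, any new rotation $\tau'$ meeting $U_i$ lies in $U_i$, so $A(\tau')\supset A(\tau)\cup\{i\}$, where $i\notin A(\tau)$. Therefore $t(\tau')\leq t(\tau)$ and $|A(\tau')|>|A(\tau)|$, so $\tau'$ precedes $\tau$.
\end{proof}

\noindent\textbf{From a plan to a run.}
Fix $P$, let $x=\f(P)$, and let $U$ be the envy sets at $x$. Let $U_i^*$ be the set of objects to which the envy graph has a path of positive length from $x_i$. Repeated use of Lemma~\ref{lem:transitive} shows that $(x,U^*)$ is supported. The same agents overshoot under $U$ and $U^*$.

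Take a plan for $(x,U^*)$ and apply its rotations in order. Before each rotation and after the last, let agents exit for as long as some agent $j$ holds $x_j$ and $x_j$ is their favorite. By (P1), no rotation involves an agent who has left. We show that every rotation is a trade.

Suppose a rotation moves $j$ from $a$ to $a'$, and let $p$ be the current favorite of $j$. Since $x_j$ remains, $p\in U_j\cup\{x_j\}$. By (P1), it suffices to show that $a'\in[o_j,p]$. This is immediate if $x_j\in[o_j,p]$. So assume that $j$ overshoots and $p\in U_j$.

If $a'=x_j$, then by (P2) every remaining object in $U_j^*$ is held by its recipient under $x$. These recipients envy only objects in $U_j^*$, and at least one object of $U_j^*$, namely $p$, remains. By acyclicity, one of the remaining recipients envies no remaining object and would already have left. This is a contradiction.

Hence $a'\neq x_j$. Let $a''$ be the object that $j$ holds just before receiving $x_j$. By (P2), $a''\notin U_j\cup\{x_j\}$, and this set contains $[x_j,p]$. Since $a''\in[o_j,x_j]\subset[o_j,p]\cup[p,x_j]$, we get $a''\in[o_j,p]$. Thus $a'\in[o_j,a'']\subset[o_j,p]$, as required.

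After the last rotation every remaining agent $j$ holds $x_j$, and by acyclicity they all exit in turn. So $x$ is reachable at $P$.
\end{proof}

It is useful to compare this argument with proofs of the uniqueness of TTC, such as that of \citet{goel2025}. There, each agent in a top trading cycle moves their endowment up to second place, which forces the rule to execute the cycle. Here an agent cannot rank their endowment second if another object lies in between, and so no particular cycle need be forced. Our proof never determines what the rule selects at any one auxiliary profile. It shows only that a suitable allocation is selected somewhere in $\Omega$, and this is enough to undo a trade.

Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} together describe the attainable set.

\begin{corollary}\label{cor:main}
For every $P\in\D^N$ and $x\in\X$, the following are equivalent:
\begin{enumerate}
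\item[(i)] $x$ is reachable at $P$.
\item[(ii)] Some checkpoint rule selects $x$ at $P$.
\item[(iii)] Some individually rational, Pareto efficient, group strategyproof, and boundedly invariant rule selects $x$ at $P$.
\end{enumerate}
\end{corollary}

When at most one agent overshoots, bounded invariance is unnecessary and reachability becomes a bipartite matching problem. This covers the alternatives that motivate \citet{goel2025}, in which all agents but one receive their first choice.

\begin{corollary}\label{cor:one}
Let $x$ be individually rational and Pareto efficient at $P$.
\begin{enumerate}
\item[(a)] If nobody overshoots, then $x$ is reachable.
\item[(b)] Suppose only agent $i$ overshoots, and define $U_i^*$ as above. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $x$ is reachable.
\item[(ii)] Some individually rational, Pareto efficient, and group strategyproof rule selects $x$ at $P$.
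\item[(iii)] There is an allocation $z$ with $z_i\neq x_i$ and $z_j\in[o_j,x_j]$ for all $j$, which gives each object in $U_i^*$ to the same agent as $x$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The passage from a plan to a run uses only the Pareto efficiency of $x$. In (a), the disjoint rotations from the endowment to $x$ form a plan. In (b), (i) implies (ii) by Theorem~\ref{thm:sufficient}. Assume (ii). Lemma~\ref{lem:nested} is applied only to two distinct members of $A$, and $A$ never grows during the induction in Lemma~\ref{lem:plan}. So $(x,U^*)$ has a plan even without bounded invariance. The holdings just before $i$ receives $x_i$ satisfy (iii). Finally, given (iii), the disjoint rotations from the endowment to $z$, followed by those from $z$ to $x$, form a plan. This gives (i).
\end{proof}

\begin{example}[Long cycles]
Place $n=2m$ objects on a line in index order. Let agents $1,\dots,m$ have peak $o_n$, and let the others have peak $o_1$. The Pareto efficient allocations are the $(m!)^2$ allocations in which the two halves exchange sides. Nobody overshoots in any of them, so all are attainable. They include cycles through all $n$ agents, whereas TTC executes only bilateral swaps.
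\end{example}

\begin{example}[The three axioms alone allow more]
In Table~\ref{tab:intro}, only agent $1$ overshoots at $x=(o_4,o_2,o_1,o_3)$, and $x$ is not reachable. By Corollary~\ref{cor:one}, no individually rational, Pareto efficient, and group strategyproof rule selects it. However, apply the construction in Lemma~2 of \citet{goel2025} to the mutually pointing agents $1$ and $3$. The resulting rule is individually rational, Pareto efficient, and strategyproof, and it selects $x$ at this profile.
\end{example}

\subsection{TTC profiles}

Although the three axioms alone permit unreachable allocations, reachability still determines where they force the TTC outcome. Given a set $O'\subset O$ of remaining objects, let $p_i$ be the favorite of $i$ in $O'$. A nonempty group $S$ with $O_S\subset O'$ is \df{self-contained in $O'$} if the objects $p_i$, $i\in S$, are distinct, and $[o_i,p_i]\cap O'\subset O_S$ for every $i\in S$. Such a group is a union of top trading cycles whose paths contain no other remaining object. A profile is \df{decomposable} if $N$ can be partitioned into groups $S_1,\dots,S_r$ such that each $S_t$ is self-contained in $O\setminus O_{S_1\cup\dots\cup S_{t-1}}$.

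\begin{thm}\label{thm:profiles}
For every $P\in\D^N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is decomposable.
\item[(ii)] Every individually rational, Pareto efficient, and strategyproof rule selects $TTC(P)$ at $P$.
\item[(iii)] Exactly one allocation is reachable at $P$.
\end{enumerate}
\end{thm}

The first implication adapts the argument behind the theorem of \citet{ma1994}, with a path to the endowment in place of the endowment itself.

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
$(i)\implies(ii)$. Let $\f$ satisfy the three axioms. For $i\in S_t$, let $p_i$ be the favorite of $i$ in $O'=O\setminus O_{S_1\cup\dots\cup S_{t-1}}$. We show by induction on $t$ that each $i\in S_t$ receives $p_i$ at every profile that agrees with $P$ on $S_1\cup\dots\cup S_t$.

Fix the reports of the agents outside these groups. By the induction hypothesis, the earlier groups receive $O\setminus O'$ whatever $S_t$ reports. For $i\in S_t$, let $P_i'$ rank $[o_i,p_i]$ on top, in order from $p_i$ to $o_i$. Suppose the agents in $T\subset S_t$ report $P_i$ and the rest of $S_t$ report $P_i'$. We show by induction on $|T|$ that each $i\in S_t$ receives $p_i$. An agent $i\in T$ could obtain $p_i$ by reporting $P_i'$, and can obtain nothing outside $O'$, so receives $p_i$ by strategyproofness. An agent $i\in S_t\setminus T$ receives an object in $[o_i,p_i]\cap O'\subset O_{S_t}$ by individual rationality. So $S_t$ receives $O_{S_t}$. The objects $p_i$ are a permutation of $O_{S_t}$, and Pareto efficiency implies that each $i\in S_t$ receives $p_i$. Taking $T=S_t$ completes the induction on $t$. All rules satisfying the axioms, including TTC, thus agree at $P$.

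$(ii)\implies(iii)$ follows from Theorem~\ref{thm:sufficient}.

$(iii)\implies(i)$. Remove self-contained groups for as long as possible, giving each member their favorite. These removals can be carried out by trades and exits. Suppose a nonempty set $O'$ is left. Form a directed graph on $O'$ with an edge from $o_i$ to every other object in $[o_i,p_i]\cap O'$, and let $O_S$ be a strongly connected component with no outgoing edge. Since $S$ is not self-contained, two agents in $S$ have the same favorite $p$. Every vertex of $O_S$ has an outgoing edge, so $p$ is the endowment of neither. For either agent $k$, the edge from $o_k$ to $p$ lies on a simple cycle. This cycle is a trade, after which $k$ can exit with $p$. Completing the two runs yields two distinct reachable allocations, a contradiction.
\end{proof}

The proof also gives a polynomial-time test. Repeatedly take a strongly connected component with no outgoing edge, and remove it if its agents have distinct favorites. The profile is decomposable if and only if this removes everyone. On the unrestricted domain every top trading cycle is self-contained, and Theorem~\ref{thm:profiles} reduces to the theorem of \citet{ma1994}.

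\section{Conclusion}

For preferences single-peaked on a tree, individually rational, Pareto efficient, group strategyproof, and boundedly invariant rules select exactly the allocations that agents can reach by trading toward their favorites without passing them. Checkpoint rules attain all of these allocations. Moreover, wherever any individually rational, Pareto efficient, and strategyproof rule departs from TTC, some checkpoint rule does too.

Our characterization is of allocations, and it does not assert that every rule with the four properties is a checkpoint rule for one fixed $K$. It remains open whether bounded invariance can be removed from Theorem~\ref{thm:necessary}, and how to describe the larger set of allocations attainable under strategyproofness alone. It would also be interesting to find the counterpart of reachability on other domains that fail the top-two condition, such as the circular domain.

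\end{document}
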